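# A short proof of the Kwon–Lian theorem on subdivisions with congruence constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon and Lian proved that a digraph of large $(Z_1,Z_2)$-unbalanced dichromatic number contains a subdivision of any given digraph whose paths satisfy prescribed congruences. We give a self-contained proof of about one page. It replaces their recursive gadget construction by one application of the pigeonhole principle. A small change in the proof also reduces the dependence on the moduli from exponential to polynomial.

## 1. Introduction

Digraphs are finite and loopless, and all paths and cycles are directed. Let $D$ be a digraph and let $Z_1,Z_2\subseteq A(D)$. A cycle $C$ is *unbalanced* if $|A(C)\cap Z_1|\ne|A(C)\cap Z_2|$. Let $\mu(D,Z_1,Z_2)$ be the least number of colours in a colouring of $V(D)$ with no monochromatic unbalanced cycle.

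We prove the following theorem of Kwon and Lian [3, Theorem 1.2].

**Theorem 1.** *Let $F$ be a digraph. For each arc $e$ of $F$, let $a_e,b_e,r_e,q_e$ be integers with $q_e\ge2$ and $\gcd(a_e,q_e)=\gcd(b_e,q_e)=1$. Then there is an integer $N$ with the following property. If $D$ is a digraph, $Z_1,Z_2\subseteq A(D)$ and $\mu(D,Z_1,Z_2)\ge N$, then $D$ contains a subdivision of $F$ in which the path $P_e$ replacing each arc $e$ satisfies*
$$a_e|A(P_e)\cap Z_1|+b_e|A(P_e)\cap Z_2|\equiv r_e \pmod{q_e}.$$

### Previous work

When $Z_1=A(D)$ and $Z_2=\emptyset$, the parameter $\mu$ is the dichromatic number. Aboulker, Cohen, Havet, Lochet, Moura and Thomassé [1] used breadth-first layers to show that large dichromatic number forces a subdivision of $F$. Steiner [7] added congruence constraints on the path lengths, extending a theorem of Thomassen [8] on undirected graphs.

The only previous proof of Theorem 1 that I know is the original one, which goes through nine auxiliary statements. It first finds disjoint unbalanced cycles, and then a cycle with two arcs in $Z_1\triangle Z_2$. From this it builds a gadget in which a path can use or skip one such arc. For each arc $e$ of $F$, it nests $2q_e-3$ gadgets and selects $q_e-1$ of the same type.

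### What is new

The proof below has two lemmas.

Lemma 2 provides connecting paths and is essentially known. The idea is from [1], and the statement and its iteration correspond to [3, Lemma 3.4 and Corollary 3.5] (see also [4]). We prove it using one root in place of two successive layerings.

Lemma 3 is the new step, and it handles the congruences. We order a set of vertices, and colour each vertex by the *sets of residues* of the increasing paths and of the decreasing paths that reach it. A single monochromatic arc of $Z_1\triangle Z_2$ then forces one of these sets to contain every residue. This replaces Lemmas 3.3, 4.1, 4.2, 4.3 and Proposition 4.4 of [3], and it uses no gadgets or recursion. The colouring is inspired by the longest-path labels in the Gallai–Roy theorem [2, 5] and in Seidenberg's proof of the Erdős–Szekeres theorem [6].

Section 2 is the complete proof of Theorem 1 and relies on no cited result. Section 3 records a stronger statement that follows from the same argument.

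## 2. The proof

Fix $D,Z_1,Z_2$. For $X\subseteq V(D)$, let $\mu(X)$ be the least number of colours in a colouring of $X$ with no monochromatic unbalanced cycle in $D[X]$. We use three elementary facts.

* **(a)** $\mu(X\cup Y)\le\mu(X)+\mu(Y)$ and $\mu(X)\le|X|$.
* **(b)** If $X\neq\emptyset$, then some strong component $Y$ of $D[X]$ has $\mu(Y)=\mu(X)$. Indeed, every cycle lies in one strong component, so the components can share colours.
* **(c)** If $\mu(X)\ge k_1+\dots+k_j$ for integers $k_i\ge0$, then $X$ contains disjoint sets $T_1,\dots,T_j$ with $\mu(T_i)=k_i$. Indeed, by (a) we can add vertices to $T_1$ one at a time until $\mu(T_1)=k_1$. Then $\mu(X\setminus T_1)\ge k_2+\dots+k_j$, and we repeat.

A path is *through* a set $W$ if all its internal vertices lie in $W$. We say that $W$ *links* $X$ if, for all distinct $u,v\in X$, there is a $u$–$v$ path through $W$.

**Lemma 2.** *Every $X\subseteq V(D)$ has a subset $Y$ such that $\mu(Y)\ge\mu(X)/4$ and $X\setminus Y$ links $Y$.*

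*Proof.* By (b), we may assume that $D[X]$ is nonempty and strongly connected. Fix $x\in X$, and let $d$ denote distance in $D[X]$. Split $X$ into four classes according to the parities of $d(x,\cdot)$ and $d(\cdot,x)$. By (a) and (b), some strong component $Y$ of some class has $\mu(Y)\ge\mu(X)/4$.

Along an arc, $d(x,\cdot)$ increases by at most $1$. By parity, it therefore never increases along an arc of $D[Y]$. As $D[Y]$ is strongly connected, $d(x,\cdot)$ is constant on $Y$. Symmetrically, so is $d(\cdot,x)$.

Hence, for distinct $u,v\in Y$, a shortest $u$–$x$ path in $D[X]$ meets $Y$ only in $u$, and a shortest $x$–$v$ path in $D[X]$ meets $Y$ only in $v$. Their union contains a $u$–$v$ path through $X\setminus Y$. ∎

Given arc weights $w:A(D)\to\mathbb Z_q$, the *weight* $w(P)$ of a path $P$ is the sum of the weights of its arcs.

**Lemma 3.** *Let $q\ge2$, and let $w:A(D)\to\mathbb Z_q$ be such that every unbalanced cycle has an arc whose weight generates the additive group $\mathbb Z_q$. Let $W,W',X$ be pairwise disjoint vertex sets such that both $W$ and $W'$ link $X$. Let $T\subseteq X$ satisfy $\mu(T)\ge4^q$, and let $u,v\in X\setminus T$ be distinct. Then for every $r\in\mathbb Z_q$ there is a $u$–$v$ path of weight $r$ through $W\cup T\cup W'$.*

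*Proof.* Fix any linear order on $T$. For $t\in T$, let $R^+(t)\subseteq\mathbb Z_q$ be the set of weights of those $u$–$t$ paths through $W\cup T$ whose vertices in $T$ appear in increasing order. Define $R^-(t)$ in the same way with decreasing order. Both sets are nonempty, because there is a $u$–$t$ path through $W$.

Colour each $t\in T$ by the pair $(R^+(t),R^-(t))$. This uses fewer than $4^q\le\mu(T)$ colours, so some unbalanced cycle in $D[T]$ is monochromatic. Let $(s,t)$ be an arc of this cycle whose weight $c$ generates $\mathbb Z_q$. Reversing the order if necessary, we may assume that $s<t$.

Every path in the definition of $R^+(s)$ avoids $t$, so it can be extended along the arc $(s,t)$. Since $s$ and $t$ have the same colour, this gives
$$R^+(s)+c\ \subseteq\ R^+(t)\ =\ R^+(s). \tag{1}$$
A nonempty subset of $\mathbb Z_q$ that is closed under adding a generator is all of $\mathbb Z_q$. Thus $R^+(t)=\mathbb Z_q$.

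Take a $t$–$v$ path $Q$ through $W'$, and then a $u$–$t$ path $P$ through $W\cup T$ of weight $r-w(Q)$. These paths share only the vertex $t$, so $P\cup Q$ is the required path. ∎

**Proof of Theorem 1.** Let $F$ have $n$ vertices and $m$ arcs. Put
$$N=16^m\Big(n+\sum_{e\in A(F)}4^{q_e}\Big),$$
and suppose that $\mu(D,Z_1,Z_2)\ge N$.

Applying Lemma 2 successively $2m$ times gives sets
$$V(D)=X_0\supseteq X_1\supseteq\dots\supseteq X_{2m}=:X$$
such that $\mu(X)\ge n+\sum_e4^{q_e}$ and each $X_{i-1}\setminus X_i$ links $X_i$, and hence links $X$. Name these $2m$ differences $W_e$ and $W'_e$, for $e\in A(F)$.

By (c), $X$ contains pairwise disjoint sets $B$ and $T_e$, for $e\in A(F)$, with $\mu(B)=n$ and $\mu(T_e)=4^{q_e}$. Since $|B|\ge n$, we may identify $V(F)$ with a subset of $B$.

For each arc $e=(u,v)$ of $F$, weight the arcs of $D$ by
$$w_e=a_e\mathbf 1_{Z_1}+b_e\mathbf 1_{Z_2}\pmod{q_e}.$$
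Every unbalanced cycle has an arc lying in exactly one of $Z_1$ and $Z_2$. The weight of that arc is $a_e$ or $b_e$, and so generates $\mathbb Z_{q_e}$. By Lemma 3, there is a $u$–$v$ path $P_e$ through $W_e\cup T_e\cup W'_e$ with $w_e(P_e)\equiv r_e\pmod{q_e}$.

The sets $W_e\cup T_e\cup W'_e$ are pairwise disjoint and avoid $B$. Hence the vertices of $F$ and the paths $P_e$ form the required subdivision. ∎

## 3. General weights and a bound polynomial in the moduli

The value of $N$ produced in [3] is at least $n\prod_e2^{2q_e-1}$. Kwon and Lian ask whether $N$ can be polynomial in $n$ and $\max_e q_e$. A more economical colouring in Lemma 3 gives polynomial dependence on the moduli. We state the result for arbitrary weights and an arbitrary family of forbidden cycles.

**Theorem 4.** *Let $F$ be a digraph with $n$ vertices and $m$ arcs, and let $\mathcal C$ be any family of cycles of a digraph $D$. For each $e\in A(F)$, let $q_e\ge2$, $r_e\in\mathbb Z_{q_e}$ and $w_e:A(D)\to\mathbb Z_{q_e}$ be such that every cycle in $\mathcal C$ has an arc whose $w_e$-weight generates $\mathbb Z_{q_e}$. Suppose that every colouring of $V(D)$ with no monochromatic member of $\mathcal C$ uses at least*
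$$16^m\Big(n+\sum_{e\in A(F)}q_e^4\Big)$$
*colours. Then $D$ contains a subdivision of $F$ with $w_e(P_e)=r_e$ for every $e$. In particular, Theorem 1 holds with this value of $N$.*

*Proof.* Facts (a)–(c), both lemmas and the final assembly hold verbatim when "unbalanced" means "belonging to $\mathcal C$". It therefore suffices to prove Lemma 3 with $q^4$ in place of $4^q$.

Group the nonempty subsets of $\mathbb Z_q$ into classes of translates. Within each class, give the members distinct numbers from $\{1,\dots,q\}$. Let $\lambda(R)$ be the pair consisting of $|R|$ and the number given to $R$. Only one set has size $q$, so $\lambda$ takes at most $q(q-1)+1<q^2$ values.

In the proof of Lemma 3, now colour $t$ by $(\lambda(R^+(t)),\lambda(R^-(t)))$. This uses fewer than $q^4$ colours. As before, we find an arc $(s,t)$ whose weight $c$ is a generator and whose ends have the same colour. We may again assume that $s<t$, so $R^+(s)+c\subseteq R^+(t)$.

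The sets $R^+(s)$ and $R^+(t)$ have the same size, so this inclusion shows that they are translates of each other. They also have the same number, so they are equal. Thus (1) holds, and the rest of the proof is unchanged. ∎

For fixed $F$, the bound is $O(\max_e q_e^4)$. It is still exponential in $m$, so it does not settle the part of Kwon and Lian's question that concerns $|V(F)|$. In the special case of path lengths and the ordinary dichromatic number, Steiner's argument [7] gives a smaller bound.
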